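\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.6in}
\begin{center}
{\LARGE \bf Flavored Dark Matter and a Sharp Bound\\
on its Collider Signature\\}
\end{center}
\vspace{1.0in}
\begin{abstract}
Dark matter which carries flavor may appear at the Large Hadron Collider as
2 jets + $\mu^\pm$ + $e^\mp$ + missing energy, but so may supersymmetry with
slepton mixing. We show that a two-step cascade through narrow scalars obeys
$\sigma_{e\mu} \le (\kappa + \kappa^{-1})\sqrt{\sigma_{ee}\sigma_{\mu\mu}}$,
where $\kappa \ge 1$ measures how differently the two dark states couple to
$e$ and $\mu$. The number of scalars, their mass and width matrices, and the
flavor-blind cuts are arbitrary. Slepton cascades have $\kappa = 1$, so
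chirality-conserving mixing cannot give more opposite-flavor than same-flavor
pairs. Flavored dark matter saturates the bound for all couplings. An $e\mu$
excess from a cascade thus sets a lower limit on $\kappa$, and may be
established without simulating the background.
\end{abstract}

\newpage
\baselineskip 20pt

A link between dark matter (DM) and flavor is provided by the scheme of
Ref.~\cite{m14}. Fermion masses arise there in one loop from three neutral
Dirac fermions $N_{1,2,3}$, which carry the flavor, and from scalars which do
not. Ma and Natale~\cite{mn} showed how this may be seen at the Large Hadron
Collider (LHC). A color triplet $\zeta$ is produced in pairs and decays to
$d N_1$ or $s N_2$, followed by $N_2 \to \mu \chi$ and $\chi \to e N_1$, where
$\chi$ is a charged scalar. The final state is 2 jets + $\mu^\pm$ + $e^\mp$ +
missing energy. Assuming flavor-diagonal couplings, they found masses for
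which the signal-to-background ratio $S/B$ exceeds 5 at 13 TeV. They also
noted that the signal would enter with a negative sign in searches for
supersymmetry (SUSY), which subtract $e\mu$ pairs from $ee$ and $\mu\mu$
pairs~\cite{hpssy,cms}.

Two questions remain. One is whether the signature survives if the couplings
are not diagonal. The other is whether it really points to flavor in the dark
fermions, since an $e\mu$ edge is also the standard signal of slepton
mixing~\cite{achfh,ag,hkn}. Agrawal {\it et al.}~\cite{abck} separated flavored
DM from neutralino DM by lepton flavor and charge correlations, using a
particular comparison model. The dilepton rates with mixing are known for two
sleptons without interference~\cite{gs}, for two interfering sleptons with
$CP$ conserved~\cite{gmr}, and for three with a common width~\cite{afhc}. Here
we answer both questions with one inequality, which needs no assumption about
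the mixing pattern or the widths.

We begin with the general interaction
\be
{\cal L}_{int} = \sum_{a = e,\mu} \bar{\ell}_a \, (x_a X + y_a Y) \, \Phi_a + H.c.,
\label{lag}
\ee
where $X$ and $Y$ are dark fermions and the $\ell_a$ have a definite chirality.
The scalar fields $\Phi_e$ and $\Phi_\mu$ may mix with each other and with any
number of further scalars. They may also be one and the same field. The
cascade is $X \to \ell_a^+ \Phi^-$, $\Phi^- \to \ell_b^- Y$, together with its
charge conjugate. Let $\sigma_{ee}$, $\sigma_{\mu\mu}$, and $\sigma_{e\mu}$ be
the cross sections after cuts, the last summed over $e^+\mu^-$ and $e^-\mu^+$,
and define
\be
\kappa = \max \left\{ \left| \frac{x_e y_\mu}{x_\mu y_e} \right|, \;
\left| \frac{x_\mu y_e}{x_e y_\mu} \right| \right\}.
\label{kappa}
\ee
Our main result is
\be
\sigma_{e\mu} \le (\kappa + \kappa^{-1}) \sqrt{\sigma_{ee} \, \sigma_{\mu\mu}},
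\label{main}
\ee
up to nonresonant terms of relative order $\Gamma/m$, where $m$ and $\Gamma$
are the scalar masses and widths. It holds for any cuts which treat $e$ and
$\mu$ alike. For $\kappa > 1$ we assume that the cascade and its conjugate are
sampled equally. Without this assumption, $\kappa + \kappa^{-1}$ is replaced
by $2\kappa$.

To derive Eq.~(\ref{main}), we neglect the lepton masses. As is usual for
narrow resonances, we also drop nonfactorizable corrections and the
interference with diagrams of other topologies. The amplitude is then
$x_a^* y_b \, G_{ba}(s)$ times a factor independent of flavor, where $G$ is the
matrix propagator of the $\Phi$ fields and $s$ is their invariant mass squared.
The production and polarization of $X$, the phase space, and the cuts combine
into one function $w(s) \ge 0$. The cross section for $\ell_a$ to be emitted
first and $\ell_b$ second is
\be
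\sigma(a,b) = |x_a y_b|^2 I_{ab}, \qquad
I_{ab} = \int ds \; w(s) \, |G_{ba}(s)|^2 .
\label{rate}
\ee
For the conjugate cascade, $G_{ba}$ is replaced by $G_{ab}$.

The only property of $G$ that we need is its spectral
representation~\cite{kl},
\be
G_{ab}(s) = \int ds' \, \frac{\rho_{ab}(s')}{s - s' + i0}, \qquad
\int ds \, \rho_{aa}(s) = 1,
\label{spec}
\ee
where the matrix $\rho(s)$ is positive semidefinite and square integrable.
This covers the Breit--Wigner propagator $(s - M^2 + i\gamma)^{-1}$ of any
number of states, for which $\rho = G^\dagger \gamma G/\pi$. The Hermitian
matrix $M^2$ and the positive definite matrix $\gamma$ may be complex, and need
not commute.

Since $\rho$ is Hermitian, Eq.~(\ref{spec}) gives
$G_{ab} - G_{ba}^* = -2\pi i \rho_{ab}$. The squared modulus of this relation is
\be
|G_{ab}|^2 + |G_{ba}|^2 = 4\pi^2 |\rho_{ab}|^2 + 2 \, {\rm Re} \, (G_{ab} G_{ba}).
\ee
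Integrating with $w$, we obtain $(I_{ab} + I_{ba})/2 = T_{ab} + r_{ab}$, where
\be
T_{ab} = 2\pi^2 \int ds \, w \, |\rho_{ab}|^2, \qquad
r_{ab} = {\rm Re} \int ds \, w \, G_{ab} G_{ba}.
\ee
Positivity of $\rho$ means that
$|\rho_{e\mu}|^2 \le \rho_{ee}\rho_{\mu\mu}$ at each $s$. The Cauchy--Schwarz
inequality then gives
\be
T_{e\mu} \le 2\pi^2 \int ds \, w \, \rho_{ee} \, \rho_{\mu\mu}
\le \sqrt{T_{ee} T_{\mu\mu}} .
\label{cs}
\ee

The remainder $r_{ab}$ has no resonant enhancement, because all its
singularities lie on one side of the real axis. To bound it, let
$h_{ab}(t) = \int ds \, \rho_{ab}(s) e^{-ist}$ and
$\hat{w}(t) = \int ds \, w(s) e^{ist}$. Then
$|h_{ab}| \le \int ds \sqrt{\rho_{aa}\rho_{bb}} \le 1$, and
$G_{ab}(s) = -i \int_0^\infty dt \, e^{ist} h_{ab}(t)$. We give $s$ a small
positive imaginary part in $G$, interchange the integrals, and remove it again,
to find
\be
\int ds \, w \, G_{ab} G_{ba} = - \int_0^\infty dt \, \hat{w}(t)
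\int_0^t dt' \, h_{ab}(t') \, h_{ba}(t - t').
\ee
The inner integral is at most $t$ in magnitude. Let $V_0$ and $V_2$ be the
total variations of $w$ and $w''$, which we take to be finite. Integration by
parts gives $t|\hat{w}(t)| \le \min (V_0, V_2/t^2)$. Hence
\be
|r_{ab}| \le \epsilon \equiv 2\sqrt{V_0 V_2},
\ee
which depends on $w$ alone. Together with Eq.~(\ref{cs}), this proves
\begin{align}
\tfrac{1}{2}(I_{e\mu} + I_{\mu e}) &\le
\sqrt{(I_{ee} + \epsilon)(I_{\mu\mu} + \epsilon)} + \epsilon,
\label{exact}\\
I_{e\mu} + I_{\mu e} &\le I_{ee} + I_{\mu\mu} + 4\epsilon .
\label{linear}
\end{align}
Both are exact, and uniform in the scalar masses, mixings, and widths. In
particular, the splittings need not be large or small compared with the widths.

An isolated resonance contributes $I \simeq \pi w(m^2)/(m\Gamma)$, so
$\epsilon/I$ is of order $\Gamma/m$. As an example, take $m_X = 400$ GeV and
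$m = 200$ GeV as in Ref.~\cite{mn}, with $m_Y = 100$ GeV. Without cuts,
$w \propto (m_X^2 - s)^2 (s - m_Y^2)^2/s$. In units of $(100~{\rm GeV})^2$ this
is $(16-s)^2(s-1)^2/s$ for $1 < s < 16$, which has $V_0 \simeq 840$,
$V_2 \simeq 1028$, and $w(4) = 324$. Hence $\epsilon/I < 7.4 \, \Gamma/m$, or
about 2\% for a typical slepton with $\Gamma/m = 3 \times 10^{-3}$.

We now drop $\epsilon$ and add the cascade to its conjugate, so that
\be
\sigma_{aa} = 2 |x_a y_a|^2 I_{aa}, \qquad
\sigma_{e\mu} = \left( |x_e y_\mu|^2 + |x_\mu y_e|^2 \right)(I_{e\mu} + I_{\mu e}).
\ee
Since $|x_e y_\mu|^2 + |x_\mu y_e|^2 =
(\kappa + \kappa^{-1}) |x_e y_e x_\mu y_\mu|$, Eq.~(\ref{exact}) becomes
Eq.~(\ref{main}). For one cascade without its conjugate, each of
$|x_e y_\mu|^2$ and $|x_\mu y_e|^2$ is at most $\kappa |x_e y_e x_\mu y_\mu|$,
which gives the version with $2\kappa$. Either bound also holds for a sum of
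cascades with the largest $\kappa$ among them, because
$\sum_i \sqrt{p_i q_i} \le (\sum_i p_i \sum_j q_j)^{1/2}$ for $p_i, q_i \ge 0$.

Consider first SUSY. Here $X$ and $Y$ are neutralinos, and $\Phi_a$ is the
superpartner of $\ell_a$. Neglecting the Yukawa couplings of $e$ and $\mu$, both
vertices are gauge interactions, so $x_e = x_\mu$, $y_e = y_\mu$, and
$\kappa = 1$. When the same chirality appears at the two vertices, we thus have
\be
\sigma_{e\mu} \le 2 \sqrt{\sigma_{ee} \, \sigma_{\mu\mu}} \le
\sigma_{ee} + \sigma_{\mu\mu}
\label{susy}
\ee
for every $6 \times 6$ slepton mass matrix. Amplitudes with different
chiralities at the two vertices do not interfere with these. They add only to
the right-hand side, unless the slepton changes chirality and flavor together.
We assume that these transitions, $\tilde{e}_L \leftrightarrow \tilde{\mu}_R$ and
$\tilde{e}_R \leftrightarrow \tilde{\mu}_L$, are negligible. This is customary,
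as they induce $\mu \to e \gamma$ without suppression by $m_\mu$. The
flavor-subtracted edge may therefore be diluted by slepton mixing, but it cannot
change sign.

The first inequality of Eq.~(\ref{susy}) is the only constraint which these
cascades place on the ratios of the three rates. A single light right-handed
slepton, with arbitrary $\tilde{e}$ and $\tilde{\mu}$ content, gives equality
for any value of $\sigma_{ee}/\sigma_{\mu\mu}$. Unmixed $\tilde{e}_L$ and
$\tilde{\mu}_L$ then raise $\sigma_{ee}$ and $\sigma_{\mu\mu}$ separately, by
amounts which are set by their masses and the neutralino mixing.

Special cases of Eq.~(\ref{susy}) are implicit in earlier work. For two states
it corresponds to the familiar limit of 1/2 on the time-integrated mixing
probability of neutral mesons. For a common width it can be deduced from
Eq.~(17) of Ref.~\cite{afhc}, although we have not found it stated. A related
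use of positivity, in which flavor-violating contact operators are bounded by
flavor-conserving ones, appears in Ref.~\cite{rr}. To our knowledge,
Eqs.~(\ref{main}) and (\ref{exact}) are new.

Consider next flavored DM. We extend the model of Ref.~\cite{mn} to $n$ dark
fermions with an arbitrary coupling matrix,
\be
{\cal L}_{int} = \sum_{a,j} f'_{aj} \, \bar{\ell}_{aR} N_{jL} \, \chi^- + H.c.,
\ee
and retain $N_1$ as the only one lighter than $\chi$. Now
$\Phi_e = \Phi_\mu = \chi$, and the second lepton always comes from the $N_1$
vertex. Even after summing over parents $N_j$ and applying cuts, the rates
therefore factorize as $\sigma(a,b) = u_a v_b$, with $u_a \ge 0$ and
$v_b = |f'_{b1}|^2$. It follows that
\be
\sigma_{e\mu} = u_e v_\mu + u_\mu v_e \ge 2 \sqrt{\sigma_{ee} \, \sigma_{\mu\mu}},
\label{fdm}
\ee
with equality only if $u_e v_\mu = u_\mu v_e$. This is the reverse of the first
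inequality of Eq.~(\ref{susy}), so the two kinds of cascade overlap only on
their common boundary. For a single parent $N_j$ we have
$u_a \propto |f'_{aj}|^2$, and Eq.~(\ref{main}) becomes an equality. Its
coefficient is thus the best possible for every $\kappa$. The diagonal
couplings of Ref.~\cite{mn} are the limit $\kappa \to \infty$.

The quantity which survives flavor subtraction is
\be
\Delta \equiv \sigma_{e\mu} - \sigma_{ee} - \sigma_{\mu\mu}
= (u_\mu - u_e)(v_e - v_\mu).
\ee
It is positive exactly when the parent and the DM prefer opposite flavors.
This is guaranteed for some parent if the couplings have a flavor symmetry
which is broken only by the masses, so that $f'$ is proportional to a unitary
matrix $U$. Let $d_j = |U_{ej}|^2 - |U_{\mu j}|^2$, and let $\sigma_j$ be the
rate of the cascade from $N_j$, summed over lepton flavors. Its excess is
$\Delta_j = -\sigma_j d_j d_1$. Unitarity gives $\sum_{j \ge 2} d_j = -d_1$, so
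at least one parent has
\be
\Delta_j \ge \frac{\sigma_j \, d_1^{\,2}}{n-1}.
\ee
For two flavors with mixing angle $\theta$, $\Delta = \sigma_2 \cos^2 2\theta$.
The $e\mu$ excess thus persists under arbitrary mixing, unless the DM couples
equally to $e$ and $\mu$.

We turn to the backgrounds. Suppose that one of the two leptons is $e$ or $\mu$
with equal probability, independently of the rest of the event, as in $W$ or
$\tau$ decay. The event then contributes nothing to $\Delta$ on average,
whatever the origin of the other lepton. This covers $t\bar{t}$, $tW$, $WW$,
$Z \to \tau\tau$, $W$ plus a misidentified lepton, and all SUSY events which
contain such a lepton. Direct $Z/\gamma^*$ decays make $\Delta$ negative. For any
mixture of these sources with cascades whose double ratios are at most
$\kappa$, Eq.~(\ref{main}) then gives
\be
Q \equiv \frac{\sigma_{e\mu}}{\sigma_{ee} + \sigma_{\mu\mu}} \le
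\frac{\kappa + \kappa^{-1}}{2} .
\label{Q}
\ee
A measurement of $Q > 1$ implies $\kappa \ge Q + \sqrt{Q^2 - 1}$, with no
knowledge of masses or normalizations. For the signal of Ref.~\cite{mn} on a
$t\bar{t}$ background, $Q = 1 + S/B$. An observation anywhere in their regions
with $S/B > 5$ would show that $\kappa > 11.9$.

This classification omits the interference between standard-model processes
such as $WW$ and $ZZ$. A weaker limit includes it, and follows from symmetry in
the manner of an isospin bound. For $m_e = m_\mu$ and massless neutrinos, the
standard model has an exact $U(2)$ acting on the first two lepton generations.
Fix the momenta of $\ell^+$ and $\ell^-$ and sum over everything else. Their
flavor density matrix is then invariant, so it has one eigenvalue $p_0 \ge 0$
on the singlet and another $p_1 \ge 0$ on the triplet. Its diagonal elements are
$(p_0 + p_1)/2$ for each of $ee$ and $\mu\mu$, and $p_1$ for each of $e^+\mu^-$
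and $e^-\mu^+$. Hence $Q = 2p_1/(p_0 + p_1) \le 2$ for prompt leptons, to all
orders. The signal passes even this limit once $S/B > 1$.

Two other sources lie outside Eq.~(\ref{Q}). The first is a three-body decay
with every scalar off shell, for which $\epsilon$ is not small compared with
$I_{ab}$. The second is a pair of leptons from opposite sides of the event, when
neither comes from a flavor-universal decay. Such pairs can indeed have
$Q > 1$. For directly produced sleptons which oscillate, Eq.~(25) of
Ref.~\cite{afhc} allows $Q = 9/7$. Neither source gives the triangular
dilepton mass spectrum of the cascade, which ends in a step at
$m_{\ell\ell}^2 = (m_X^2 - m^2)(m^2 - m_Y^2)/m^2$. An excess must show this
step before it is interpreted through Eq.~(\ref{Q}).

We now apply these results to the LHC. Suppose that $n_O$ opposite-flavor and
$n_S$ same-flavor events pass the cuts. At fixed $n_O + n_S$, the number $n_O$
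is binomial with probability $Q/(1+Q)$, as in the usual comparison of two
Poisson means~\cite{pw}. The hypothesis $Q \le 1$ therefore has the exact
$p$-value
\be
p = 2^{-(n_O + n_S)} \sum_{k \ge n_O} \binom{n_O + n_S}{k}.
\ee
The test is standard. What Eq.~(\ref{susy}) adds is that it rejects every
slepton cascade considered above together with the background, up to the
remainder in Eq.~(\ref{linear}). For example, 22 opposite-flavor events and no
same-flavor event give $p = 2.4 \times 10^{-7}$, which is beyond $5\sigma$. The
CMS search with 137 fb$^{-1}$~\cite{cms} already collects both kinds of event,
but uses the $e\mu$ sample as a control region.

A known difference between the $e$ and $\mu$ efficiencies can be removed by
randomly discarding events. Let the residual ratio be $e^{\delta}$, where
$\delta$ depends on the lepton momentum and $|\delta| \le \delta_0$. This
changes $Q$ by at most a factor $e^{2\delta_0}$. For $t\bar{t}$ the effect is of
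second order, since opposite-flavor and same-flavor pairs are weighted by
$\cosh[(\delta_1 - \delta_2)/2]$ and $\cosh[(\delta_1 + \delta_2)/2]$
respectively. Then $Q \le \cosh \delta_0$, which is 1.005 for a 10\% mismatch.

With $S$ signal events and $B$ background events in the $e\mu$ channel, and
another $B$ in the same-flavor channels, the significance is approximately
$S/\sqrt{S + 2B}$. It reaches 5 at $S = (25 + \sqrt{625 + 200B})/2$. In Table 1
we evaluate this for the four cuts which gave $S/B > 5$ in Ref.~\cite{mn}. As in
that work, the signal consists of events with one cascade. We neglect events
with two cascades in which two of the four leptons are lost.

\begin{table}[htb]
\caption{Values of $S/B$ needed for an expected $5\sigma$ rejection of
$Q \le 1$. The cuts and the $t\bar{t}$ cross sections $\sigma_B$ at 13 TeV are
the generator-level results of Ref.~\cite{mn}. Only statistical errors are
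included.}
\begin{center}
\begin{tabular}{c c c c}
\hline \hline
Cut & $\sigma_B$ (fb) & $S/B$ at 137 fb$^{-1}$ & $S/B$ at 3000 fb$^{-1}$ \\
\hline
R2 & 0.5 & 1.1 & 0.19 \\
R3 & 0.4 & 1.2 & 0.21 \\
R5 & 7.1 & 0.24 & 0.049 \\
R6 & 1.2 & 0.63 & 0.12 \\
\hline \hline
\end{tabular}
\end{center}
\end{table}

As Table 1 shows, the signal may lie below the threshold $S/B = 5$ by a factor
of 4 to 20 with 137 fb$^{-1}$, and by a factor of 23 to 100 with 3000 fb$^{-1}$,
and still be told apart from both the background and a slepton cascade. We have
performed no simulation, so we do not convert these numbers into mass limits.
Nor have we reexamined the benchmark masses of Ref.~\cite{mn} against later
data, since our inequalities do not depend on them.

In conclusion, the $e\mu$ signature of flavored DM does not rely on diagonal
couplings, and its distinction from SUSY does not rely on unmixed sleptons.
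Flavor carried by the scalars gives
$\sigma_{e\mu} \le 2\sqrt{\sigma_{ee}\sigma_{\mu\mu}}$, whereas flavor carried by
the dark fermions, with one scalar, gives the reverse. Under the assumptions
stated, a dilepton edge which is larger in $e\mu$ than in $ee$ and $\mu\mu$
together would show that the dark fermions themselves distinguish electrons
from muons. Its size would give a lower limit on how strongly they do so.

\baselineskip 16pt
\end{document}
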